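\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Rational maps with holonomic invariant densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an invariant density of a real rational map is given piecewise by algebraic functions or, more generally, by solutions of linear differential equations with polynomial coefficients. This happens exactly for Latt\`es maps and for maps whose Julia set is the real circle or an arc of it. For this class of formulas, the result proves a corrected form of a classification asserted by Umeno in the 1990s. We also show that the invariant density of Bolyai's nested root algorithm, whose existence R\'enyi established in 1957, satisfies no algebraic differential equation.
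\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following problem: {\it to find all rational functions $f\in\R(x)$ of degree $d\geq 2$ for which the Perron--Frobenius equation
\begin{equation}\label{pf}
\rho(x)=\sum_{y\in\R,\ f(y)=x}\frac{\rho(y)}{|f'(y)|}
\end{equation}
is satisfied by an explicit probability density $\rho$.} Equation \eqref{pf} says that $\mu=\rho\,dx$ is invariant under the action of $f$ on the circle $\Rh=\R\cup\{\infty\}$. Maps of an interval are included, since $\rho$ may vanish outside the interval.

The oldest example is the map $4x(1-x)$ of Ulam and von Neumann \cite{un}. Like all Chebyshev polynomials \cite{ar}, it preserves an arcsine law. Rational self-maps of the upper half-plane which are real and have an interior fixed point preserve Cauchy laws \cite{le}, \cite{aa}. Their quotients by an involution give many-parameter families of interval maps with algebraic densities (see e.g. \cite{jb}). Further examples come from the multiplication formulas for elliptic functions, that is, from Latt\`es maps \cite{kf}, \cite{u1}. An account of such constructions is given in \cite{lp}.

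Umeno \cite{u2} asserted that the addition theorems of elliptic functions, with their degenerations, produce all ergodic rational maps of an interval with explicit densities. He explained in this way the absence of examples $\rho=Q^{-1/2}$ in which $Q$ is a polynomial defining a curve of genus at least two. His argument concerns maps whose orbits are parametrized by a periodic meromorphic function, and it does not derive this property from the form of $\rho$. In fact, the families coming from the half-plane have to be added to his list.

A related line of work, going back to Ritt \cite{ri}, shows that solutions of functional equations attached to a rational map are rarely differentially algebraic \cite{bb}, \cite{dfm}. Those equations connect the values of a single function along an orbit. Equation \eqref{pf} is of another kind: the sum runs over only part of a fibre of $f$, and on different intervals $\rho$ is given by different analytic functions. To our knowledge, no classification of its algebraic solutions has been published, even for polynomials.

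Call $\rho$ {\it piecewise holonomic} if there is a finite subset of $\R$ such that on each complementary interval $\rho$ coincides almost everywhere with an analytic solution of a non-trivial linear differential equation with polynomial coefficients. Piecewise algebraic densities are defined similarly. Holonomic functions include algebraic functions, their logarithms, exponentials and real powers, Abelian integrals and hypergeometric functions. The class is closed under sums, products and integration. Let $J_f$ denote the Julia set of $f$. We prove the following statement.

\begin{theorem}\label{main}
Let $f\in\R(x)$ have degree $d\geq2$, and let $\rho\,dx$ be an $f$-invariant probability measure on $\Rh$. Then $\rho$ is piecewise holonomic if and only if $J_f=\Rh$, or $J_f$ is an arc of $\Rh$, or $f$ is a Latt\`es map. In these cases $\rho$ is as follows.
\begin{itemize}
\item[(1)] If $J_f=\Rh$, then $\rho(x)=\operatorname{Im}a/(\pi|x-a|^2)$ for some $a$ with $\operatorname{Im}a>0$.
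\item[(2)] If $J_f$ is an arc, then after a real M\"obius conjugation $J_f=[-1,1]$ and $\rho(x)=1/(\pi\sqrt{1-x^2})$ on $J_f$.
\item[(3)] If $f$ is a Latt\`es map, then $\rho(x)=c(x)\prod_p|x-p|^{1/\nu(p)-1}$, where $p$ runs over the postcritical points in $\C$, $\nu(p)$ is the ramification index of $p$, and $c(x)$ is a step function.
\end{itemize}
\end{theorem}

No ergodicity, expansion, or condition on the critical orbits is assumed. The theorem shows that a piecewise holonomic invariant density is automatically piecewise algebraic, with at most four branch points for each piece. In particular, the hyperelliptic densities mentioned above do not occur. For polynomials the result can be stated in terms of moments.

\begin{corollary}\label{mom}
Let $f\in\R[x]$ have degree $d\geq 2$, and let $\mu$ be an $f$-invariant probability measure on $\R$. The moments $\int x^k\,d\mu$ satisfy a non-trivial linear recurrence with coefficients polynomial in $k$ if and only if $\mu$ is a finite convex combination of measures of the following two kinds: uniform measures on periodic orbits, and, in case $f$ is conjugate by a real affine map to a Chebyshev polynomial $\pm T_d$, the arcsine law on $J_f$.
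\end{corollary}

Our second result concerns a piecewise polynomial map. For an integer $m\geq2$, Bolyai's algorithm expands $x\in[0,1)$ as
$$x=-1+\sqrt[m]{a_1+\sqrt[m]{a_2+\cdots}}\,,$$
and the shift of the digits is the map $B_m(x)=(x+1)^m-1 \bmod 1$. R\'enyi \cite{re} proved that $B_m$ has a unique absolutely continuous invariant probability measure. No counterpart of the Gauss density for continued fractions has been found for it, and quantities such as its entropy have been computed numerically \cite{jp}. Here we exclude a much wider class of formulas.

\begin{theorem}\label{bol}
For every $m\geq 2$, the invariant density of $B_m$ satisfies no non-trivial algebraic differential equation over $\C(x)$ on any interval.
\end{theorem}

In the second section we rewrite \eqref{pf} as a linear relation between inverse branches of the iterates of $f$, and we find the densities in the three cases of Theorem \ref{main}. The third section is algebraic. It shows that such a relation forces the simple constituents of the differential equations for $\rho$ to have finite monodromy. The study of relations between branches through irreducible constituents of a monodromy representation goes back to \cite{gi}, \cite{pm}, where the representations are permutation representations. In the fourth section we extract algebraic differentials from $\rho$, show that they have no poles, and prove Theorem \ref{main}. The fifth section, which is independent of the others, contains the proof of Theorem \ref{bol}.

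\section{Preliminaries}

We write $f^n$ for the $n$th iterate of $f$, and $e_F(q)$ for the local degree of a holomorphic map $F$ at $q$. Standard facts about Fatou and Julia sets are used as in \cite{mi1}.

Call $f$ {\it special} if it is a Latt\`es map or is conjugate over $\C$ to $z^{\pm d}$ or $\pm T_d$. We need the following criterion (see \cite[\S4]{mi2}): $f$ is special provided that, for some iterate $F$ of $f$, there is a function $\nu:\Ch\to\N\cup\{\infty\}$, equal to $1$ outside a finite set, with
\begin{equation}\label{cov}
\nu(F(q))=e_F(q)\,\nu(q),\qquad q\in\Ch .
\end{equation}

\subsection{Relations between real branches}\label{srel}
Let $\mu=\rho\,dx$ be an $f$-invariant probability measure with $\rho$ piecewise holonomic. Among the intervals in the definition, let $\Delta_1,\dots,\Delta_s$ be those on which $\rho$ is not identically zero, and let $\rho_j$ be the analytic function representing $\rho$ on $\Delta_j$. The support $\Sigma$ of $\mu$ is the closure in $\Rh$ of their union. Set
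$$k_n=\max_{x\in\Sigma}\#\bigl(f^{-n}(x)\cap\Sigma\bigr).$$

Fix $j$ and $n$. Choose an interval $U\subset\Delta_j$ which avoids the critical values of $f^n$, the point $f^n(\infty)$, and the images under $f^n$ of the endpoints of all the intervals. Equation \eqref{pf} for $f^n$ becomes an identity of analytic $1$-forms on $U$:
\begin{equation}\label{rel}
\rho_j\,dx=\sum_{i=1}^{k}\pm\, g_i^*\bigl(\rho_{j(i)}\,dx\bigr),\qquad k\leq k_n,
\end{equation}
where $g_i:U\to\Delta_{j(i)}$ are branches of $f^{-n}$.

\begin{lemma}\label{few}
If $J_f\not\subset\Rh$, then $k_n/d^n\to0$.
\end{lemma}

\begin{proof}
The exceptional points of $f$, that is, the points with finite backward orbit, are superattracting periodic points. Since $\mu$ has no atoms, the Poincar\'e recurrence theorem shows that they do not belong to $\Sigma$. Let $V$ be a disc which meets $J_f$ and is disjoint from $\Rh$. Any compact set without exceptional points lies in $f^n(V)$ for large $n$. Hence for some $n$ every point of $\Sigma$ has a non-real preimage under $f^n$, so that $k_n<d^n$. Finally, $f(\Sigma)\subset\Sigma$ implies $k_{n+l}\leq k_nk_l$ for all $n$ and $l$.
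\end{proof}

\subsection{Densities in the three cases}
The next statement is essentially known (cf. \cite{le}, \cite{aa}, \cite{u1}). We include a proof because we need it for every absolutely continuous invariant measure.

\begin{proposition}\label{known}
Let $\mu=\rho\,dx$ be an $f$-invariant probability measure on $\Rh$. If $J_f\subset\Rh$, then $\mu(J_f)=1$. If $J_f$ is $\Rh$ or an arc of $\Rh$, or if $f$ is a Latt\`es map, then $\rho$ has the form stated in Theorem \ref{main}.
\end{proposition}

\begin{proof}
Let $J_f\subset\Rh$ and $F=f^2$. The Fatou set has at most two components, and each is completely invariant under $F$. So there are no rotation domains, and in each component $F^n$ converges to an attracting or parabolic fixed point. By recurrence, $\mu(J_f)=1$.

Suppose that $J_f$ is $\Rh$ or an arc, and let $\Omega$ be the upper half-plane or $\Ch\setminus J_f$ respectively. Let $a$ be the limit of $F^n$ in $\Omega$. Denote by $\mu_z$ the harmonic measure of $\Omega$ at $z$, and put $\mu_z=\delta_z$ for $z\in J_f$. For $z\in\Omega$ we have
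$$F^n_*\mu_z=\mu_{F^n(z)}\longrightarrow\mu_a$$
weakly. The densities of the measures $\mu_z$, $z\in\Omega$, span a dense subspace of $L^1(J_f)$, because a bounded function with zero harmonic extension vanishes almost everywhere. As $F_*$ does not increase total variation, it follows that $\mu=\lim F^n_*\mu=\mu_a$. In particular $a\in\Omega$. This gives (1). In the case of an arc, $a$ is the only attracting fixed point of the real map $F$. Hence $a\in\Rh$, and moving $a$ to infinity gives (2).

Now let $f$ be a Latt\`es map. It multiplies its flat metric
$$ds=\prod_p|x-p|^{1/\nu(p)-1}|dx|$$
by $\sqrt d$ (see \cite[\S4]{mi2}), and $\Rh$ has finite length in this metric. Let $\cL$ be the transfer operator of $f$ on $L^1(\Rh,ds)$, so that $\cL^nu=d^{-n/2}\sum u\circ g$, the sum being over the real branches $g$ of $f^{-n}$. If $u$ is Lipschitz with respect to $s$, then on any arc $\Delta\subset\Rh$ free of postcritical points
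$$\Bigl|\frac{d}{ds}\cL^nu\Bigr|\leq d^{-n/2}\operatorname{Lip}(u)\,\cL^n1 .$$
The integral of $\cL^n1$ does not depend on $n$, so the variation of $\cL^nu$ on $\Delta$ tends to zero. The function $c=d\mu/ds$ satisfies $\|\cL^nu-c\|_1\leq\|u-c\|_1$, and the right side can be made arbitrarily small. Therefore $c$ is constant on $\Delta$.
\end{proof}

\section{Differential modules reproduced by a rational map}

\subsection{Direct and inverse images}
By a {\it module} we mean a finite-dimensional differential module over $K=\C(x)$; see \cite{ps}. For a holonomic germ $u$, let $M(u)$ be the $K$-span of $u$ and its derivatives. Call a module {\it finite} if it becomes trivial over a finite extension of $K$. Equivalently, it has only regular singularities and finite monodromy. For a finite module $L$ the smallest such extension is Galois, and we denote its compact Riemann surface by $Y_L$.

The substitution $x=f(t)$ makes $\C(t)$ an extension of $K$. Extension and restriction of scalars define exact functors $f^*$ and $f_*$ on modules. We use the following standard properties.

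\begin{itemize}
\item[(a)] The functor $f^*$ preserves dimension, and $\Hom(f^*L,N)=\Hom(L,f_*N)$.
\item[(b)] If $N$ is semisimple, or finite, then so is $f_*N$. Indeed, neither property is affected by a finite extension of scalars, and over the Galois closure of $\C(t)/K$ the module $f_*N$ is the direct sum of the conjugates of $N$.
\item[(c)] The irregularity $\irr_p(L)\geq0$, which is the sum of the slopes of $L$ at $p\in\Ch$, vanishes exactly when $L$ is at worst regular singular at $p$. It satisfies $\irr_q(f^*L)=e_f(q)\irr_{f(q)}(L)$ (see \cite{ka}).
\end{itemize}

Say that a finite non-empty set $\cS$ of isomorphism classes of simple modules is {\it reproduced by $f$} if every $L\in\cS$ is a composition factor of $f_*L'$ for some $L'\in\cS$.

\begin{lemma}\label{rep}
Let $u_1,\dots,u_r$ be non-zero holonomic functions. Suppose that each form $u_j\,dx$ is, near some point, a linear combination of forms $g^*(u_l\,dx)$, where $g$ is a branch of $f^{-1}$ and any branch of $u_l$ is allowed. Then the set of composition factors of $M(u_1),\dots,M(u_r)$ is reproduced by $f$.
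\end{lemma}

\begin{proof}
The germs $v\circ g$, $v\in M(u_l)$, form a module isomorphic to $f_*M(u_l)$. It contains $g'\cdot(u_l\circ g)=(u_l/f')\circ g$. Thus $M(u_j)$ is a subquotient of a direct sum of modules $f_*M(u_l)$, and the lemma follows from the exactness of $f_*$.
\end{proof}

\subsection{Finiteness of monodromy}
The inequality for Euler characteristics in the next proof is the one for holomorphic maps between orbifolds (cf. \cite{pa}).

\begin{proposition}\label{fin}
Suppose that $f$ is not special and that $\cS$ is reproduced by $f$. Then all modules in $\cS$ are finite, and $Y_L$ has genus zero for at least one $L\in\cS$.
\end{proposition}

\begin{proof}
For each $L\in\cS$ choose $L'\in\cS$ as in the definition. By (b), $L$ embeds in $f_*L'$. By (a), there is a non-zero homomorphism $f^*L\to L'$, and it is onto since $L'$ is simple. Hence $\dim L'\leq\dim L$, and equality implies $f^*L\cong L'$.

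Let $L$ be periodic, of period $n$, for the self-map $L\mapsto L'$ of $\cS$. The dimension is constant along its cycle, so $F^*L\cong L$ for $F=f^n$. By (c),
$$\sum_p\irr_p(L)=d^n\sum_p\irr_p(L),$$
and hence $L$ has only regular singularities.

Let $\nu(p)\in\N\cup\{\infty\}$ be the order of the local monodromy of $L$ at $p$, and put
$$\chi=2-\sum_{p\in\Ch}\Bigl(1-\frac1{\nu(p)}\Bigr).$$
The local monodromy at $q$ is conjugate to the $e_F(q)$th power of the one at $F(q)$. Therefore $\nu(q)$ and $\nu(F(q))$ are both infinite, or they are both finite and $\nu(F(q))$ divides $e_F(q)\nu(q)$. The Riemann--Hurwitz formula gives
$$(d^n-1)\chi=\sum_{q\in\Ch}\Bigl(\frac{e_F(q)}{\nu(F(q))}-\frac1{\nu(q)}\Bigr),$$
and all terms on the right are non-negative. If $\chi=0$, then \eqref{cov} holds and $f$ is special. So $\chi>0$.

The monodromy group $G$ of $L$ is generated by elements of orders $\nu(p)$ with product $1$. Since $\chi>0$, it is a finite cyclic group or a quotient of a spherical triangle group. Thus $L$ is finite. The Euler characteristic of $Y_L$ equals $|G|\chi>0$, so $Y_L$ has genus zero.

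Every element of $\cS$ reaches a periodic one after finitely many steps. If $L'$ is finite, then $L\subset f_*L'$ is finite by (b). Hence all elements of $\cS$ are finite.
\end{proof}

\section{Description of piecewise holonomic densities}

In Subsections \ref{ssym} and \ref{spol} we keep the notation of Subsection \ref{srel}. We assume there that $f$ is not special and that $J_f\not\subset\Rh$. These assumptions will lead to a contradiction.

\subsection{Symbols}\label{ssym}
For a compact connected Riemann surface $Z$, let $\Omega(Z)$ be the space of meromorphic $1$-forms, and let
$$H(Z)=\varinjlim H^1(Z\setminus S,\C),$$
the limit being over finite sets $S\subset Z$. A non-constant holomorphic map $b:Z\to Y$ induces injections $b^*$ on both spaces.

Say that a germ $\omega$ of a $1$-form on $Z$ has {\it depth at most $\ell$} if, for some finite $S$, it continues along all paths in $Z\setminus S$, has moderate growth near $S$, and
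$$(\gamma_0-1)(\gamma_1-1)\cdots(\gamma_\ell-1)\,\omega=0$$
for all $\gamma_i\in\pi_1(Z\setminus S)$, acting by analytic continuation. In this case
$$(\gamma_1-1)\cdots(\gamma_\ell-1)\,\omega$$
is single-valued, and so belongs to $\Omega(Z)$. It is additive in each $\gamma_i$, in view of the identity $\gamma\gamma'-1=(\gamma-1)+(\gamma'-1)+(\gamma-1)(\gamma'-1)$. It therefore defines a tensor
$$\sigma(\omega)\in\Omega(Z)\otimes H(Z)^{\otimes\ell},$$
which we call the {\it symbol} of $\omega$. This is the usual leading term of an iterated integral \cite{ch}. The symbol is linear in $\omega$, is unchanged by analytic continuation, and commutes with pull-backs. For $\ell=0$ it is $\omega$ itself. For $\ell>0$ it vanishes only if $\omega$ has depth at most $\ell-1$.

By \eqref{rel} with $n=1$, Lemma \ref{rep} and Proposition \ref{fin}, all composition factors of the modules $M(\rho_j)$ are finite. Choose a finite Galois covering $\pi:Y\to\Ch$ on which they all become trivial. Over $\C(Y)$ each $M(\rho_j)$ is an iterated extension of trivial modules. Its solutions are thus iterated integrals of meromorphic forms, with meromorphic coefficients, and have moderate growth and unipotent monodromy.

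Subdividing the intervals $\Delta_j$, we may assume that they contain no branch values of $\pi$ and no singular points of the differential equations. Then $\pi^{-1}(\Delta_j)$ is a disjoint union of arcs, and on each arc the form $\pi^*(\rho_j\,dx)$ has finite depth. Let $\ell\geq 0$ be the least common bound for these depths. Let
$$\cT\subset\Omega(Y)\otimes H(Y)^{\otimes\ell}$$
consist of the symbols of these forms and their negatives. The set $\cT$ is finite, contains a non-zero element, and is invariant under the deck group of $\pi$.

\begin{lemma}\label{corr}
For every $T\in\cT$ and $n\geq1$ there are a compact Riemann surface $Z$, non-constant holomorphic maps $a,b_1,\dots,b_k:Z\to Y$ with $k\leq k_n$, and $T_1,\dots,T_k\in\cT$ such that
\begin{equation}\label{sym}
a^*T=\sum_{i=1}^kb_i^*T_i,\qquad \pi\circ a=f^n\circ\pi\circ b_i .
\end{equation}
In particular, $\deg b_i=d^{-n}\deg a$.
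\end{lemma}

\begin{proof}
Let $\pm T$ come from an arc over $\Delta_j$, and let $s:\Delta_j\to Y$ be the corresponding section of $\pi$. Take the relation \eqref{rel} and choose sections $s_i$ of $\pi$ over $\Delta_{j(i)}$. The functions $v\circ s$ and $v\circ s_i\circ g_i$, where $v\in\C(Y)$, generate a finite extension of $K$. Let $Z$ be its Riemann surface. The maps $s$ and $s_i\circ g_i$ extend to maps $a$ and $b_i$ on $Z$. It remains to regard \eqref{rel} as an identity of germs on $Z$ and to take symbols.
\end{proof}

\subsection{Absence of poles}\label{spol}
The {\it coefficients} of $T\in\Omega(Y)\otimes H(Y)^{\otimes\ell}$ are the forms $(\mathrm{id}\otimes\lambda)T$, where $\lambda$ is a linear functional on $H(Y)^{\otimes\ell}$. They form a finite-dimensional space. Let $\ord_yT$ be the least order of a coefficient at $y$, with $\ord_y0=+\infty$. For a non-constant $b:Z\to Y$, the coefficients of $b^*T$ are exactly the pull-backs of those of $T$, because $b^*$ is injective on $H(Y)$. Hence
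\begin{equation}\label{ord}
\ord_z(b^*T)+1=e_b(z)\,\bigl(\ord_{b(z)}T+1\bigr).
\end{equation}

\begin{lemma}\label{simple}
The coefficients of the elements of $\cT$ have at most simple poles.
\end{lemma}

\begin{proof}
For $T\in\cT$ and $y\in Y$ put
$$\alpha(T,y)=-\frac{\ord_yT+1}{e_\pi(y)}.$$
This number is positive for only finitely many pairs. Suppose that its maximum $\alpha$ is positive. Let $A$ be the finite set of points $\pi(y)$ such that $\alpha(T,y)=\alpha$ for some $T\in\cT$. Fix a pair $(T,y)$ at which the maximum is attained, and consider \eqref{sym}.

For each $z\in a^{-1}(y)$ there is an index $i$ with $\ord_z(b_i^*T_i)\leq\ord_z(a^*T)$. By \eqref{ord},
$$e_{\pi b_i}(z)\,\alpha(T_i,b_i(z))\ \geq\ e_{\pi a}(z)\,\alpha\ =\ e_{f^n}(\pi b_i(z))\,e_{\pi b_i}(z)\,\alpha .$$
Since $\alpha$ is maximal, this forces $\alpha(T_i,b_i(z))=\alpha$ and $e_{f^n}(\pi b_i(z))=1$. Thus $\pi b_i(z)\in A$ and $e_{\pi b_i}(z)=e_{\pi a}(z)\geq e_a(z)$. Summing over $z$, we obtain
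$$\deg a=\sum_{a(z)=y}e_a(z)\leq\sum_{i=1}^k\ \sum_{\pi b_i(z)\in A}e_{\pi b_i}(z)\leq \frac{k_n}{d^n}\,|A|\,\deg\pi\,\deg a .$$
Neither $A$ nor $\pi$ depends on $n$, so for large $n$ this contradicts Lemma \ref{few}.
\end{proof}

\begin{lemma}\label{holo}
The coefficients of the elements of $\cT$ are holomorphic on $Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{simple} it is enough to show that all residues $\Res_yT\in H(Y)^{\otimes\ell}$ vanish. We compare them by means of norms which behave well under coverings.

For $\theta\in H(Z)$ let $r_z(\theta)$ be the period of $\theta$ around $z\in Z$. These periods sum to zero. So there is a complex harmonic function $h$ with finitely many logarithmic singularities, unique up to a constant, such that $*dh$ has the same local periods. The class $\theta-[*dh]$ is represented by a unique harmonic form $\theta_0$ on $Z$. For $N>0$ define the norm
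$$\|\theta\|_N=N^{-1/2}\|\theta_0\|_{L^2(Z)}+N^{-1}\sum_{z\in Z}|r_z(\theta)| .$$
The decomposition commutes with pull-backs. A map of degree $N$ multiplies $\|\theta_0\|_{L^2}$ by $N^{1/2}$ and $\sum|r_z(\theta)|$ by $N$.

In the situation of \eqref{sym}, give $H(Y)$ the norm $\|\cdot\|_1$ and $H(Z)$ the norm $\|\cdot\|_{\deg a}$. Then $a^*$ is an isometric embedding and each $b_i^*$ has norm at most $1$. The same holds on the $\ell$th tensor powers with the injective norm
$$\|\xi\|=\sup\{|(\lambda_1\otimes\dots\otimes\lambda_\ell)(\xi)|:\ \|\lambda_1\|,\dots,\|\lambda_\ell\|\leq1\};$$
for $a^*$ this follows from the Hahn--Banach theorem. If $\ell=0$, we use the absolute value.

Put $R(T)=\sum_{y\in Y}\|\Res_yT\|$. For any non-constant $b:Z\to Y$ we have
$$\Res_z(b^*T)=e_b(z)\,b^*\bigl(\Res_{b(z)}T\bigr).$$
Take residues in \eqref{sym} and sum their norms over $z\in Z$. This gives
$$\deg a\cdot R(T)\leq\sum_{i=1}^k\deg b_i\cdot R(T_i).$$
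Hence $\max_{\cT}R\leq k_nd^{-n}\max_{\cT}R$ for every $n$. By Lemma \ref{few}, $R$ vanishes on $\cT$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The sufficiency of the three conditions, and the formulas for $\rho$, are contained in Proposition \ref{known}. Conversely, let $\rho$ be piecewise holonomic.

Suppose first that $J_f\subset\Rh$. By Proposition \ref{known}, $\Delta_1\subset J_f$. Since $\Delta_1$ is open in $J_f$, we have $J_f=f^n(\Delta_1)$ for some $n$. So $J_f$ is connected, and it is either $\Rh$ or an arc.

Suppose now that $J_f\not\subset\Rh$. We must show that $f$ is a Latt\`es map. If $f$ is conjugate to $z^{\pm d}$ or $\pm T_d$, then $J_f$ is a circle or a circular arc and meets $\Rh$ in at most two points. All other points of $\Rh$ tend to superattracting cycles, which contradicts recurrence. It remains to rule out the possibility that $f$ is not special.

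In that case Subsections \ref{ssym} and \ref{spol} apply. Let $W$ be the span of the coefficients of the elements of $\cT$. It is a non-zero space of holomorphic forms on $Y$, invariant under the deck group. Choose a basis $\eta_1,\dots,\eta_r$ of $W$ consisting of coefficients, and put $u_j=\eta_j/d\pi\in\C(Y)$. We regard the $u_j$ as algebraic functions of $x$.

Let $\eta_j=(\mathrm{id}\otimes\lambda)T$, and consider \eqref{sym} with $n=1$. Since $a^*$ is injective, $\lambda=\lambda'\circ a^*$ for some functional $\lambda'$ on $H(Z)^{\otimes\ell}$. Applying $\mathrm{id}\otimes\lambda'$ to \eqref{sym}, we get
$$a^*\eta_j\in b_1^*W+\dots+b_k^*W .$$
In the local coordinate $x=\pi\circ a$, each $\pi\circ b_i$ is a branch of $f^{-1}$. Thus $u_1,\dots,u_r$ satisfy the hypothesis of Lemma \ref{rep}. By Proposition \ref{fin}, some $M(u_j)$ has a composition factor $L$ for which $Y_L$ has genus zero.

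The module $M(u_j)$ becomes trivial over $\C(Y)$. Hence it is semisimple, $L$ is a quotient of it, and $\C(Y_L)\subset\C(Y)$. Since $L$ becomes trivial over $\C(Y_L)$, there is a non-zero homomorphism
$$M(u_j)\longrightarrow L\longrightarrow\C(Y_L).$$
The image $u$ of $u_j$ is a non-zero solution of the minimal differential equation of $u_j$. The solutions of this equation are the linear combinations of the conjugates of $u_j$. Therefore the form $u\,dx$ on $Y_L$ pulls back to an element of $W$, and so it is holomorphic. But a surface of genus zero has no non-zero holomorphic forms. This contradiction proves the theorem. \qed

\subsection{Proof of Corollary \ref{mom}}
By recurrence, $\mu$ is carried by the filled Julia set, so it has compact support. Its moments satisfy a recurrence of the stated kind if and only if the Cauchy transform
$$C(z)=\int\frac{d\mu(x)}{z-x}=\sum_{k\geq0}z^{-k-1}\int x^k\,d\mu$$
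is holonomic. For the measures listed in the corollary, $C$ is algebraic.

Conversely, let $C$ be holonomic. Outside a finite set it continues across $\R$ from either half-plane. By the Stieltjes inversion formula, $\mu$ is the sum of finitely many atoms and a measure $\rho\,dx$ with $\rho$ piecewise holonomic. Since $f$ is finite-to-one, $f_*$ preserves the decomposition into atomic and non-atomic parts, and both parts are invariant. The atomic part is therefore carried by finitely many periodic orbits.

If $\rho\neq0$, normalize it and apply Theorem \ref{main}. As $\infty\notin J_f$, only case (2) is possible. So $J_f$ is a real segment, the attracting fixed point is $\infty$, and $\rho$ is proportional to the arcsine density on $J_f$. Finally, it is classical that a polynomial of degree $d$ with Julia set $[-1,1]$ equals $\pm T_d$. \qed

\section{The density of Bolyai's algorithm}

\subsection{A criterion for differential transcendence}
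Let $\Pi=\{\operatorname{Re}u>0\}$.

\begin{lemma}\label{crit}
Let $\psi$ be holomorphic in $\Pi$. Let $D$ be holomorphic in $\Pi\cup\{|v|<\delta\}$ for some $\delta>0$, and suppose that $D$ is not a polynomial. Assume that
\begin{equation}\label{shift}
\psi(u+\tau_n)=\psi(u)+\varepsilon_nD(\varepsilon_nu),\qquad u\in\Pi,
\end{equation}
where $\tau_n\in i\R$, $|\tau_n|\to\infty$, and $0<\varepsilon_n\to0$. Then $\psi,\psi',\psi'',\dots$ are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
Fix $r$ and put $\Psi=(\psi,\psi',\dots,\psi^{(r)})$. Let $I$ be the ideal of polynomials vanishing on $\Psi(\Pi)$, and let $X\subset\C^{r+1}$ be its zero set. We must show that $X=\C^{r+1}$.

Observe first that
\begin{equation}\label{sep}
\sum_{l=0}^Nu^lP_l(\Psi(u))\equiv0\quad\text{implies}\quad P_0,\dots,P_N\in I .
\end{equation}
Indeed, $\Psi(u+\tau_n)\to\Psi(u)$ by \eqref{shift}. Replacing $u$ by $u+\tau_n$, dividing by $\tau_n^N$ and passing to the limit, we get $P_N\in I$. Then we remove the top term and repeat.

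Let $P\in I$ and $u\in\Pi$. The function
$$\varepsilon\longmapsto P\Bigl(\Psi(u)+\bigl(\varepsilon^{k+1}D^{(k)}(\varepsilon u)\bigr)_{0\leq k\leq r}\Bigr)$$
is holomorphic for $|\varepsilon u|<\delta$. By \eqref{shift} it vanishes at $\varepsilon_n$ for large $n$, so it vanishes identically. Since $D$ is not a polynomial, we can fix $v$ with $|v|<\delta$ such that all the numbers $c_k=v^{k+1}D^{(k)}(v)$, $0\leq k\leq r$, are non-zero. Put
$$E(t)=(c_0t,\,c_1t^2,\,\dots,\,c_rt^{r+1}).$$
Taking $\varepsilon=v/u$, we find that $P(\Psi(u)+E(1/u))=0$ for all $u\in\Pi$. By \eqref{sep}, every coefficient of $P(w+E(t))$, viewed as a polynomial in $t$, belongs to $I$.

Thus $X+E(t)\subset X$ for all $t\in\C$. The first $r+1$ power sums of $r+1$ complex numbers can be prescribed arbitrarily, so every vector of $\C^{r+1}$ has the form $E(t_0)+\dots+E(t_r)$. Since $X$ is not empty, $X=\C^{r+1}$.
\end{proof}

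\subsection{Continuation of the density}
In the coordinate $y=1+x\in[1,2]$ the inverse branches of $B_m$ are
$$g_k(y)=(y+k)^{1/m},\qquad 0\leq k\leq2^m-2 .$$
Let $h(y)$ be the invariant density in this coordinate.

\begin{lemma}\label{cont}
The density $h$ extends holomorphically to $\C\setminus(-\infty,0]$. The extension is positive on $(0,\infty)$ and satisfies $h=\sum_kg_k'\cdot(h\circ g_k)$.
\end{lemma}

\begin{proof}
Each $g_k$ is a univalent self-map of the slit plane. Let $g_w$ run over the compositions of $n$ of these maps, and put $h_n=\sum_wg_w'$. The intervals $g_w([1,2])$ tile $[1,2]$. By the Koebe distortion theorem, on any compact subset of the slit plane $|g_w'|$ is comparable to the length of $g_w([1,2])$, uniformly in $w$ and $n$. So the functions $h_n$ are locally uniformly bounded, and they are bounded away from zero on compact subsets of $(0,\infty)$. A subsequential limit of their Ces\`aro means has the stated properties and has integral $1$ over $[1,2]$. By uniqueness it equals $h$.
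\end{proof}

Set
$$q(y)=y\sum_{k=1}^{2^m-2}g_k'(y)\,h(g_k(y)),\qquad \varphi(u)=e^{-u}h(e^{-u})\quad(u>0).$$
The function $q$ is holomorphic in $\C\setminus(-\infty,-1]$, vanishes at $0$, and is positive on $(0,1]$. Separating the term $k=0$ in Lemma \ref{cont} gives $\varphi(u)=q(e^{-u})+m^{-1}\varphi(u/m)$. Hence
\begin{equation}\label{phi}
\varphi(u)=\sum_{j\geq0}m^{-j}q\bigl(e^{-u/m^j}\bigr),
\end{equation}
and this series continues $\varphi$ holomorphically to $\Pi$.

By dominated convergence, $\varphi(u)\to0$ as $u\to+\infty$. In other words, $t\,h(t)\to0$ as $t\to0^+$. For $t=g_1(y)$ we have $(1+y)g_1'(y)h(g_1(y))=t\,h(t)/m$, and the terms of $q$ with $k\geq2$ are holomorphic at $-1$. Therefore
\begin{equation}\label{small}
(1+y)\,q(y)\to0\qquad\text{as } y\to-1^+ .
\end{equation}

To stay away from the singular point $-1$ of $q$, we pass to a limit of translates of $\varphi$. Let $\zeta=e^{2\pi i/(m+1)}$, so that $\zeta^m=\zeta^{-1}$, and define
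\begin{equation}\label{psi}
\psi(u)=\sum_{j\geq0}m^{-j}q\bigl(\zeta^{(-1)^j}e^{-u/m^j}\bigr),\qquad D(v)=\psi(v+2\pi i)-\psi(v).
\end{equation}
The series converges locally uniformly in $\Pi$. It also converges uniformly near $u=0$ and near $u=2\pi i$. Indeed, at these two points the arguments of $q$ are roots of unity of order divisible by $m+1\geq3$, and they accumulate only at $\zeta^{\pm1}$. So they stay at a positive distance from $(-\infty,-1]$. Thus $D$ is holomorphic in $\Pi$ and near $0$.

We have
\begin{equation}\label{lim}
\psi(u)=\lim_{n\to\infty}\varphi\Bigl(u-\frac{2\pi i\,m^{2n}}{m+1}\Bigr)
\end{equation}
locally uniformly in $\Pi$. To see this, note that after the translation the terms of \eqref{phi} with $j\leq2n$ coincide with those of \eqref{psi}. For $u$ in a compact set and $n$ large, the remaining terms involve values of $q$ only in $\{|y|\leq1,\ \operatorname{Re}y\geq0\}$, where $q$ is bounded.

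Finally, \eqref{psi} gives
\begin{equation}\label{fe}
\psi(u)=q(\zeta e^{-u})+m^{-1}q(\zeta^{-1}e^{-u/m})+m^{-2}\psi(u/m^2).
\end{equation}
Iterating this $n$ times, we see that $\psi(u)-m^{-2n}\psi(u/m^{2n})$ has period $2\pi i\,m^{2n}$. So \eqref{shift} holds with $\tau_n=2\pi i\,m^{2n}$ and $\varepsilon_n=m^{-2n}$.

\begin{lemma}\label{nonpol}
The function $D$ is not a polynomial.
\end{lemma}

\begin{proof}
Consider the half-strip $\operatorname{Re}u\geq1$, $0\leq\operatorname{Im}u\leq2\pi$. There the arguments of $q$ in \eqref{psi} lie in a fixed compact subset of $\C\setminus(-\infty,-1]$. By dominated convergence, $\psi(u)\to0$ uniformly in the half-strip as $\operatorname{Re}u\to\infty$. Hence, if $D$ is a polynomial, then $D=0$.

In that case $\psi(u)=G(\zeta e^{-u})$, where $G$ is holomorphic in the unit disc and $G(0)=0$. Moreover, $G$ is bounded near $\zeta$, because $\psi$ is holomorphic near $0$. With $y=\zeta e^{-u/m^2}$, equation \eqref{fe} reads
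$$G(y)=m^2G(y^{m^2})-m\,q(y^m)-m^2q(y^{m^2}).$$
Since $G(0)=0$, iteration gives
$$G(y)=-\sum_{j\geq1}m^jq(y^{m^j}).$$

Let $\xi^{m^N}=1$ and $y=t\xi$, where $t\to1^-$. Each term with $j<N$ is $o(1/(1-t))$: it is bounded unless $\xi^{m^j}=-1$, and then \eqref{small} applies. The terms $m^jq(t^{m^j})$ with $j\geq N$ are positive. For $t$ close to $1$, one of these indices satisfies $1\leq m^j\log(1/t)<m$. The corresponding term is at least $c/\log(1/t)$, where $c>0$ is the minimum of $q$ on $[e^{-m},e^{-1}]$. Hence $|G(t\xi)|\to\infty$. Such points $\xi$ are dense in the unit circle, which contradicts the boundedness of $G$ near $\zeta$.
\end{proof}

\subsection{Proof of Theorem \ref{bol}}
Suppose that $h$ satisfies a non-trivial algebraic differential equation on some interval. By Lemma \ref{cont} it satisfies the same equation on $(0,\infty)$, and the field $\C(y,h,h',\dots)$ has finite transcendence degree over $\C$. Under the substitution $y=e^{-u}$ this field contains $\varphi$ and all its derivatives with respect to $u$. Therefore
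$$P(\varphi,\varphi',\dots,\varphi^{(r)})=0$$
in $\Pi$ for some non-zero polynomial $P$ with constant coefficients. This equation is preserved by imaginary translations and by locally uniform limits. By \eqref{lim}, it is satisfied by $\psi$. This contradicts Lemmas \ref{crit} and \ref{nonpol}. \qed

\medskip
\noindent{\bf Remark.} Theorem \ref{main} concerns linear differential equations and finitely many pieces. We do not know whether its conclusion remains true when the pieces are only assumed to satisfy algebraic differential equations, as in Theorem \ref{bol}.

\end{document}
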